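\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{sharpthm}{Sharpness Theorem}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\Fit}{\mathsf{Fit}}
\newcommand{\PureFit}{\mathsf{PureFit}}
\newcommand{\Bland}{\mathit{Bland}}
\newcommand{\Wand}{\mathit{Wand}}
\newcommand{\Tap}{\mathit{Tap}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Equiv}{\mathit{Equiv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\pow}{\mathcal{P}}
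\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{How Tall Must a Wand/Set Hierarchy Be?\\[1ex]
\large Optimal height conditions for synonymy with a $\ZF$-like theory,\\ with an application to Church's theory over Zermelo set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wand/set theory describes a cumulative hierarchy containing both sets and the results of tapping earlier objects with wands. Button proved that each loosely constructive theory of this kind is synonymous with a $\ZF$-like theory, given an axiom about height. If the set of wands has rank $\rho$, his axiom makes the height $\theta$ a limit ordinal with $\theta\geq\rho\cdot\omega$.

I show that $\theta$ need not be a limit, and that $\theta\geq\rho+\omega$ is enough whenever $V_\rho$ can be well-ordered. Both bounds are optimal. In particular, the axiom cannot be removed outright: for $\rho=\omega^2+3$, there is a choiceless counterexample at every limit height between $\rho$ and $\rho\cdot\omega$.

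As an application, Church's set theory with a universal set, assuming only that there is no last stage, is synonymous with Zermelo set theory with ranks.
\end{abstract}

\begin{center}***\end{center}

\noindent Button's \cite{WST} wand/set theories formalize a simple story. At each stage we find all sets of earlier objects, together with whatever comes of tapping an earlier object with one of a fixed stock of wands. The story does not say how many stages there are. But Button's synonymy theorem does make a demand on their number, and this prompts a question.

\begin{quote}
\textbf{The Height Question.} Let the hierarchy have height $\theta$, and let the set of wands have rank $\rho$. How large must $\theta$ be, in terms of $\rho$, to guarantee that a loosely constructive wand/set theory is synonymous with a $\ZF$-like theory?
\end{quote}

\noindent The answer turns on the Axiom of Choice. \emph{With Choice the threshold is $\rho+\omega$; without Choice it is $\rho\cdot\omega$.} In neither case does it matter whether there is a last stage. The precise statements are in \S\ref{s:main}.

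\section{Motivations}\label{s:motivations}

I begin with the axiom that is at issue (\S\ref{s:axiom}). I then give some examples which it excludes (\S\ref{s:examples}), and say what I take from earlier work (\S\ref{s:earlier}).

\subsection{Button's height axiom}\label{s:axiom}

Button's theorem establishes a strong form of Conway's \cite{Conway} expectation that objects created in a reasonably constructive way can be accommodated within $\ZF$. It covers theories of games, functions and multisets, and a version of Church's \cite{Church} theory. It generalizes \cite{LT3}, and Forster and Holmes \cite{FH} apply it to Quine's systems. It assumes an axiom, \textsf{WeakHeight}, with three clauses:
\begin{enumerate}
\item[(a)] the wands form a set, of rank $\rho$;
\item[(b)] there is no last stage;
\item[(c)] $\rho+\alpha$ exists for each ordinal $\alpha$.
\end{enumerate}
Button explains that he adopts this axiom because his proof needs it \cite[\S5.2]{WST}. Ideally, then, we would delete it. That turns out to be impossible, but the three clauses fare very differently. Clause (a) cannot be dropped, even given Choice and Replacement. Clause (b) can be dropped. Clause (c) can be exchanged for a little Choice, but cannot be dropped for free.

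\subsection{Simple examples}\label{s:examples}

\begin{example}[A last stage]
Button's theory of Conway games has one wand, which we may take to be $\emptyset$. My Main Theorem applies to it at every infinite height, including $\omega+1$.
\end{example}

\begin{example}[A short hierarchy]\label{ex:short}
Let the wands be the natural numbers, and let $\theta=\omega\cdot2$. Let the taps be \emph{free}: every wand taps everything, and the results are all distinct. Tapping $\emptyset$ already yields infinitely many objects. So the universe has the size of $V_{\omega\cdot3}$, while its pure sets form only $V_{\omega\cdot2}$. Button's method, which codes the universe in its pure sets, cannot work here. Even so, the theory is synonymous with a $\ZF$-like theory. We just have to use a taller one.
\end{example}

\begin{example}[The limit of the pure sets]\label{ex:pure}
More generally, let the members of $V_\rho$ tap freely, and let $\theta$ be infinite with $\rho<\theta<\rho\cdot\omega$. The universe is then at least as large as $V_{\rho+\theta}$, and $\rho+\theta>\theta$. So, at every such height, there are too few pure sets to code the universe.
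\end{example}

\subsection{Earlier work}\label{s:earlier}

The framework, and the theorem that I am extending, are Button's. I know of no earlier weakening of his height axiom. My positive argument uses Zermelo's \cite{Zermelo} comparison of hierarchies, Scott's trick, and Quine's \cite{Quine} pairs. Lemma \ref{lem:rearrange} is a version of the Schr\"oder--Bernstein argument of Friedman and Visser \cite{FV}. In \S\ref{s:synonymy} I derive definability from uniqueness over a substructure; that strategy is due to Beth \cite{Beth} and Gaifman \cite{Gaifman}.

The main counterexample combines two known ideas. One is the Jech--Sochor simulation of atoms by sets of generic sets \cite[ch.~6]{Jech}. The other is to build layers of sets, none of which can be coded in the layers below. This is due to Monro \cite{Monro}, and was carried into the transfinite by Karagila \cite{Karagila}, Shani \cite{Shani}, and Hayut and Shani \cite{HS}. I give a self-contained construction, since I need simultaneous control of ranks and cardinalities.

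\section{Notation and basic axioms}\label{s:notation}

I use Button's signature, $\{\Bland,\Wand,\in,\Tap\}$. From now on, ``set'' means \emph{bland set}, and ``pure'' means \emph{hereditarily bland}. I write $w*a$ for the result, if there is one, of tapping $a$ with $w$. Standing assumptions of a result are listed in brackets.

Let $\Base$ comprise Button's axioms \textsf{InNB}, \textsf{TapNB}, \textsf{TapFun}, \textsf{Ext}, \textsf{Sep}, \textsf{Strat} and \textsf{HebWands}. They say that only sets have members; that tapping is a partial operation taking a wand and an object to a non-set; that sets obey Extensionality and the full Separation scheme; that every object is found at some stage; and that every wand is pure.

Level Theory, $\LT$, is the theory of pure sets which comprises Extensionality, Separation, and the claim that every set is included in a level \cite{LT1}. The levels are well-ordered, and each is the set of all subsets of earlier levels. There may be a last level, and Replacement is not assumed. I rely on this description of the stages \cite[\S\S3, 7, 8]{WST}:

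\begin{fact}[$\Base$]\label{fact:stages}
For each von Neumann ordinal $\alpha$ there is a set $S_\alpha=\{x:\rk x<\alpha\}$. Here $\rk x$, which always exists, is the least $\alpha$ such that either $x$ is a set included in $S_\alpha$, or $x=w*a$ for some $a\in S_\alpha$. Each ordinal is its own rank. The pure sets satisfy $\LT$, with levels $V_\alpha=\{x\in S_\alpha:x\text{ is pure}\}$.
\end{fact}

\noindent Conversely, given the other axioms, a definable well-ordered sequence of sets which obeys this recursion and exhausts the universe witnesses \textsf{Strat}. The same goes for $\LT$.

I usually argue within an arbitrary model $M$. All my constructions are given by the same formulas in every model. A \emph{class} is a collection definable with parameters. It is \emph{bounded} iff it is included in some $S_\alpha$; by Separation, this holds iff it forms a set. Separation also yields induction on rank for all formulas. I write $W$ for the class of wands.

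\subsection{Heights}

The height $\theta$ is not an object of the model, so claims about it need a paraphrase.

\begin{define}[$\Base$]
If there is no last ordinal, the \emph{trunk} is the whole universe. Otherwise it is $S_\lambda$, where $\lambda$ is the greatest ordinal which is not a successor. Let $\rho$ be the least non-zero ordinal above the ranks of all wands, if there is one. Then:
\begin{itemize}
\item ``$\theta\geq\rho+\omega$'' says that $\rho$ exists and lies in the trunk;
\item ``$\theta\geq\rho\cdot\omega$'' adds that $\rho+\alpha$ exists for each $\alpha$ in the trunk.
\end{itemize}
\end{define}

\noindent In well-founded models these have their usual meanings. \textsf{WeakHeight} says exactly that $\theta\geq\rho\cdot\omega$ and that there is no last stage.

\subsection{Coding near a last stage}

The trunk is closed under products and power sets. Above it, we need two standard devices.

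First, any model of $\LT$ which has all the finite levels has \emph{flat pairs} \cite{Quine}. Let $u^+$ result from adding $1$ to each natural number in $u$, and put
\[
\pair{x,y}=\{u^+:u\in x\}\cup\{v^+\cup\{0\}:v\in y\}.
\]
If $x$ and $y$ have finite rank, so does $\pair{x,y}$. Otherwise its rank is the larger of theirs. So definable relations on a set, and finite sequences of arbitrary objects, are coded by sets even when there is a last level.

Second, I make recursive definitions by quantifying over bounded approximations. The pairs used in an approximation may push it out of the universe at the last few stages. Only a fixed finite number of stages can be affected, and those steps of the recursion can be written out explicitly.

\section{Locally determined theories}\label{s:local}

Loose constructivism requires that the effect of a tap be settled without reference to later taps. I will use a semantic version of this requirement.

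\begin{define}[$\Base$]
For an ordinal $\sigma$, the \emph{stopped model} $M|\sigma$ contains the objects of rank $\leq\sigma$, and the subsets of those transitive sets whose non-set members all have rank $\leq\sigma$. It inherits $\Bland$, $\Wand$ and $\in$ from $M$, but retains a tap $w*a$ only when $\rk a<\sigma$.
\end{define}

\noindent So $M|\sigma$ is what we would get if the wands stopped working after stage $\sigma$. It is closed under members and subsets. It satisfies $\Base$, with stages $S_\alpha\cap M|\sigma$, and has the same pure sets and the same ranks as $M$.

\begin{define}
Write $(w,a)\sim(u,b)$ iff $w*a$ and $u*b$ exist and are equal. A theory $T\supseteq\Base$ is \emph{locally determined} iff there is a formula $\chi$ such that $T$ proves, for all wands $w,u$ and all $a,b$:
\[
(w,a)\sim(u,b)\ \leftrightarrow\ M|\sigma\models\chi(w,a,u,b),\qquad\text{where }\sigma=\max(\rk a,\rk b).
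\]
\end{define}

\noindent The other axioms of $T$ may be anything at all.

By a \emph{loosely constructive theory} I mean a wand/set theory in Button's sense \cite[\S5]{WST}, with \textsf{WeakHeight} omitted. It consists of $\Base$, any further axioms relativized to the pure sets, and two axioms about taps:
\begin{itemize}
\item $w*a$ exists iff $\Dom(w,a)$;
\item if $w*a$ exists, then $w*a=u*b$ iff $\Equiv(w,a,u,b)$.
\end{itemize}
For arguments of maximum rank $\sigma$, the predicates $\Dom$ and $\Equiv$ are assembled from \emph{loosely bound} formulas about objects of ranks $\tau\leq\sigma$. The variables of such a formula are restricted to the hierarchy of sets built over $S_{\tau+1}$, and it mentions $w*x$ only for $x\in S_\tau$. (If $\tau$ is the last ordinal, I count that hierarchy as empty, so objects of last rank are not tapped.) The assembly ensures, over $\Base$, that $\Equiv$ is an equivalence relation which preserves $\Dom$ \cite[\S7.1]{WST}.

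\begin{lem}\label{lem:loose}
Every loosely constructive theory is locally determined.
\end{lem}
\begin{proof}
Let $\tau\leq\sigma$. The levels of the hierarchy over $S_{\tau+1}$ are transitive sets whose non-set members have rank $\leq\sigma$. So $M|\sigma$ contains them and, being closed under members and subsets, computes them correctly. It also retains all taps of members of $S_\tau$. Hence $\Dom$ and $\Equiv$ are absolute between $M$ and $M|\sigma$ for arguments of rank $\leq\sigma$; this uses only $\Base$. Now let $\chi$ be $\Dom(w,a)\land\Equiv(w,a,u,b)$.
\end{proof}

\section{The two thresholds}\label{s:main}

Two theories are \emph{synonymous} iff they have a common definitional extension, after making their signatures disjoint. A theory is \emph{$\ZF$-like} iff it extends $\LT$ in the signature $\{\in,P\}$, allows the one-place predicate $P$ in Separation, and proves that $\{x:P(x)\}$ exists. The \emph{pure theory} of $T$ consists of the sentences in $\{\in,\Wand\}$ which $T$ proves to hold of the pure sets. It is $\ZF$-like whenever $T$ proves that the wands form a set.

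\begin{mainthm}
Let $T$ be locally determined; for example, let $T$ be loosely constructive.
\begin{enumerate}
\item[(1)] If $T$ proves that $\theta\geq\rho\cdot\omega$, then $T$ is synonymous with its pure theory.
\item[(2)] If $T$ proves that $\theta\geq\rho+\omega$ and that $V_\rho$ can be well-ordered, then $T$ is synonymous with a $\ZF$-like theory.
\end{enumerate}
\end{mainthm}

\noindent Button's theorem is the case of (1) where $T$ is loosely constructive and there is no last stage. (Proposition \ref{prop:axioms} recovers his axiomatization of the pure theory.) In (2), the well-ordering is provable outright if $\rho\leq\omega$.

Call a model \emph{wild} iff no theory which holds in it is synonymous with a $\ZF$-like theory.

\begin{sharpthm}
Each of these conditions holds in a wild model of some loosely constructive theory:
\begin{enumerate}
\item[(1)] $\rho=\omega^2+3$, and $\theta$ is any prescribed limit ordinal with $\rho<\theta<\rho\cdot\omega$;
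\item[(2)] $V_\rho$ can be well-ordered, and $\theta=\rho+n$ for any prescribed finite $n\geq1$;
\item[(3)] there is no last stage, and Choice and Replacement hold, but the wands do not form a set.
\end{enumerate}
\end{sharpthm}

\noindent So neither threshold can be lowered. This does not classify every individual pair $(\rho,\theta)$. In particular, my examples for (2) are finite, and I leave open whether there are well-founded infinite ones.

I will derive the Main Theorem from a more general result. A \emph{tower} is a set, equipped with a binary relation, which satisfies $\LT$ with Separation for all of its subsets. Intuitively, it is a copy of some $V_\gamma$, where $\gamma$ may exceed $\theta$. Consider two principles, each read within the trunk:
\begin{description}
\item[$\Fit$:] every set injects into a tower.
\item[$\PureFit$:] every set injects into a pure set.
\end{description}
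Pure levels are towers, so $\PureFit$ entails $\Fit$.

\begin{thm}\label{thm:fit}
Let $T$ be locally determined and prove $\theta\geq\rho+\omega$. If $T$ proves $\Fit$, it is synonymous with a $\ZF$-like theory. If $T$ proves $\PureFit$, it is synonymous with its pure theory.
\end{thm}

\noindent The rest of the paper goes as follows.

In \S\ref{s:towers}, I derive $\PureFit$ and $\Fit$ from the respective hypotheses of the Main Theorem.

In \S\ref{s:scaffolds}, I use $\Fit$ to rearrange the universe into a model of $\LT$.

In \S\ref{s:synonymy}, I recover the original structure from this rearrangement, proving Theorem \ref{thm:fit}.

In \S\ref{s:sharp}, I prove the Sharpness Theorem, and in \S\ref{s:church} I turn to Church's theory.

\section{Towers and codes}\label{s:towers}

Throughout this section, I assume $\Base$ and $\theta\geq\rho+\omega$, and work within the trunk. I write $X\preceq Y$ when there is an injection from $X$ to $Y$.

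\subsection{The union of all towers}

Given two towers, one is isomorphic to the other or to a level of the other, by a unique isomorphism. This is Zermelo's induction on levels (see \cite{Zermelo,LT1}). It needs no Replacement, since every partial isomorphism is a subset of the product of the towers.

Call two pointed towers \emph{equivalent} iff the comparison map links their points. Let $\VV$ be the class of equivalence classes, each cut down to its members of least rank. It inherits a membership relation from the towers.

\begin{lem}\label{lem:V}
\begin{enumerate}
\item[(1)] $\VV$ satisfies $\LT$ and has no last level. Up to isomorphism, its non-empty levels are the towers.
\item[(2)] There is a fixed finite $m$ such that, for each $\alpha$, some level $T_\alpha\preceq S_{\alpha+m}$ includes every level which injects into $S_\alpha$.
\item[(3)] The extensions of elements of $\VV$ are exactly the sets included in $\VV$.
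\end{enumerate}
\end{lem}
\begin{proof}
(1) Each tower $t$ is isomorphic to the last level of a tower with domain $\pow(t)$. So $\VV$ is the union of a chain of towers, each of which is a level of a later one.

(2) The pointed towers whose domains are included in $S_\alpha$ form a set. Their quotient under equivalence is the union of a chain of towers, and hence a tower. Its domain is included in $S_{\alpha+m}$, for a fixed $m$. Let $T_\alpha$ be the corresponding level.

(3) The points of a single tower have representatives of bounded rank, so every extension is a set. Conversely, each element of $\VV\cap S_\alpha$ is represented in a tower whose domain is included in $S_\alpha$. So a subset of $\VV\cap S_\alpha$ is a subset of $T_\alpha$, and is the extension of an element of the next level.
\end{proof}

\noindent By (1), $\VV$ begins with a copy of the pure sets of the trunk. So I write $V_\gamma$ for its levels, with $\gamma$ ranging over the ordinals of $\VV$, and I identify each wand with its copy.

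\subsection{Codes}

We may be able to inject a stage into $\VV$ without being able to pick an injection. The remedy is to use all injections at once.

\begin{define}\label{def:code}
Let $M^\alpha$ be the structure on $S_\alpha$ given by $\Bland$, $\in$ and, for each wand $w$, the operation $a\mapsto w*a$ restricted to those $a$ with $\rk a+1<\alpha$.

Let $\alpha=\rk x+1$, and let $e$ inject $S_\alpha$ into a level $V_\gamma$. The corresponding \emph{code for $x$ over $V_\gamma$} is the tuple, formed in $\VV$, which lists $e(x)$ and the image of $M^\alpha$ under $e$. Here the operations are recorded as the triples $(w,e(a),e(w*a))$.
\end{define}

\begin{lem}\label{lem:codes}
There is a fixed finite $j$ such that, when $\gamma\geq\rho$, all codes over $V_\gamma$ lie in $V_{\gamma+j}$. Distinct objects never share a code.
\end{lem}
\begin{proof}
The first claim holds because the wands lie in $V_\rho$. A code shared by $x$ and $x'$ gives an isomorphism $g:M^\alpha\to M^{\alpha'}$ which respects each wand and sends $x$ to $x'$. Suppose that $g$ fixes everything of lower rank than $y$. If $y$ is a set, $g(y)$ is a set with the same members. Otherwise $y=w*a$ with $\rk a+1=\rk y<\alpha$, so $g(y)=w*g(a)=y$. By induction, $g$ is the identity.
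\end{proof}

\begin{lem}\label{lem:growth}
There is a fixed finite $k\geq1$ with this property: if $\gamma\geq\rho$, and $S_\beta\preceq V_\gamma$ for all $\beta<\alpha$, then $S_\alpha\preceq V_{\gamma+k}$.
\end{lem}
\begin{proof}
If $\alpha=\beta+1$, then $S_\alpha$ injects into the disjoint union of $\pow(S_\beta)$ and $\pow(W\times S_\beta)$: send each non-set to the set of pairs which produce it. If $\alpha$ is a limit, send $x\in S_\alpha$ to the set of all its codes over $V_\gamma$. These sets are non-empty by hypothesis, and Lemma \ref{lem:codes} does the rest.
\end{proof}

\subsection{Obtaining the two principles}

\begin{prop}\label{prop:purefit}
If $\theta\geq\rho\cdot\omega$, then $\PureFit$ holds.
\end{prop}
\begin{proof}
By Lemma \ref{lem:growth} and induction, $S_\alpha\preceq V_{\rho+k\cdot(\alpha+1)}$. The ordinal $k\cdot(\alpha+1)$ exceeds $\alpha$ by only a finite amount. So, by hypothesis, this is a pure level in the trunk.
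\end{proof}

\begin{prop}\label{prop:fit}
If $V_\rho$ can be well-ordered, then $\Fit$ holds.
\end{prop}
\begin{proof}
Let $\beta\leq\rho$ be least such that $V_\rho\preceq S_\beta$. Fix a well-ordering $\lhd$ of $V_\rho$ which puts objects of lower rank first.

I first construct, by recursion, well-orderings of the $S_\alpha$ for $\alpha<\beta$, each an end-extension of its predecessors. At limits, take unions. Suppose that $S_\alpha$ has been well-ordered and $\alpha+1<\beta$. Then $S_\alpha$ is isomorphic to an initial segment of $(V_\gamma,\lhd)$ for some $\gamma<\rho$. Otherwise, each such $(V_\gamma,\lhd)$ would be isomorphic to an initial segment of $S_\alpha$. That would give $V_\rho\preceq S_\alpha$ if $\rho$ is a limit, and $V_\rho\preceq\pow(S_\alpha)\subseteq S_{\alpha+1}$ if $\rho$ is a successor, contradicting the choice of $\beta$.

The isomorphism is unique, and it induces an injection $\pow(S_\alpha)\to V_{\gamma+1}\subseteq V_\rho$. Use this and $\lhd$ to order the sets of rank $\alpha$. After them, put the non-sets of rank $\alpha$, ordered by the lexicographically least pairs in $W\times S_\alpha$ which produce them. This well-orders $S_{\alpha+1}$.

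For $\alpha<\beta$, both $S_\alpha$ and $V_\rho$ are now well-ordered, and $V_\rho\not\preceq S_\alpha$. So $S_\alpha\preceq V_\rho$. By Lemma \ref{lem:growth},
\[
S_\beta\preceq V_{\rho+k}\preceq S_{\beta+k}.
\]
I claim that, for each $\alpha\geq\beta$, there are $\gamma\geq\rho$ and a finite $n$ with $S_\alpha\preceq V_\gamma\preceq S_{\alpha+n}$. We have just seen this for $\alpha=\beta$. If it holds for $\alpha$, then $S_{\alpha+1}\preceq V_{\gamma+k}\preceq S_{\alpha+n+k}$ by Lemma \ref{lem:growth}. Let $\alpha>\beta$ be a limit. The levels supplied for earlier ordinals all inject into $S_\alpha$, so they are included in the single level $T_\alpha=V_\gamma$ of Lemma \ref{lem:V}. Hence $S_\alpha\preceq V_{\gamma+k}\preceq S_{\alpha+m+k}$, again by Lemma \ref{lem:growth}. The claim follows by induction, and it entails $\Fit$.
\end{proof}

\section{Rearranging the universe}\label{s:scaffolds}

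In this section I assume $\Base$, $\theta\geq\rho+\omega$ and $\Fit$. The aim is to put a second membership relation on the universe, under which it satisfies $\LT$. I first do this on a subclass.

\begin{define}
A \emph{scaffold} is a triple $(N,\varepsilon,c)$, definable without parameters, such that:
\begin{enumerate}
\item[(S1)] $N$ is a class, and $(N,\varepsilon)$ satisfies $\LT$ and has all the finite levels;
\item[(S2)] the $\varepsilon$-extensions of elements of $N$ are exactly the sets included in $N$;
\item[(S3)] $c$ injects the universe into $N$, and a class $X$ is bounded iff $c[X]$ is bounded.
\end{enumerate}
\end{define}

\begin{lem}\label{lem:trunk}
The trunk has a scaffold $(N_0,\varepsilon_0,c_0)$ with no last level, where boundedness is understood within the trunk. Given $\PureFit$, we can take $(N_0,\varepsilon_0)$ to be the pure sets of the trunk.
\end{lem}
\begin{proof}
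Take $N_0=\VV$; Lemma \ref{lem:V} gives (S1) and (S2). By $\Fit$, every $x$ has a code. Let $c_0(x)$ be the element of $\VV$ whose members are the codes for $x$ of least rank in $\VV$. By Lemma \ref{lem:codes}, $c_0$ is injective.

If $S_\beta\preceq V_\gamma$ with $\gamma\geq\rho$, then $c_0[S_\beta]\subseteq V_{\gamma+j+1}$. Conversely, suppose that $c_0[X]\subseteq V_\gamma$, and fix $\beta$ with $V_\gamma\subseteq S_\beta$. For $x\in X$ we have $S_{\rk x+1}\preceq V_\gamma\preceq S_\beta$, so $\rk x<\beta$ by Cantor's Theorem. This gives (S3).

Given $\PureFit$, every tower injects into some pure $V_\alpha$, and so by Cantor's Theorem is no taller than $V_\alpha$. Hence $\VV$ is just the copy of the pure sets, and we can replace it with the original.
\end{proof}

\begin{lem}\label{lem:lift}
The universe has a scaffold $(N,\varepsilon,c)$. Given $\PureFit$, we can take $(N,\varepsilon)$ to be the pure sets.
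\end{lem}
\begin{proof}
We may assume that there is a last stage, so that the trunk is $S_\lambda$. Recursively, let $N$ consist of $N_0$ together with each set of rank $\geq\lambda$ whose members are all in $N$. Elements of $N_0$ keep their $\varepsilon_0$-members. The $\varepsilon$-members of any other element are its real members. If $N_0$ is the class of pure sets of the trunk, this gives all the pure sets.

A set included in $N$ is either the extension of a unique element of $N_0$, if its rank is below $\lambda$, or else its own extension. This gives (S2), Extensionality and Separation. By (S3) for the trunk, $N_0$ has rank $\lambda$. So the levels of $N_0$ are followed by the levels $N\cap S_{\lambda+n}$, of which the first is their union and each of the others is the $\varepsilon$-power set of its predecessor. Hence (S1) holds.

Using flat pairs and set-formation in the sense of $N$, define recursively:
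\[
c(x)=\begin{cases}
\pair{0,c_0(x)}&\text{if }\rk x<\lambda,\\
\pair{1,c[x]}&\text{if }\rk x\geq\lambda\text{ and $x$ is a set},\\
\pair{2,\{\pair{w,c(a)}:w*a=x\land\rk a<\rk x\}}&\text{otherwise.}
\end{cases}
\]
Then $c$ maps the trunk into $N_0$, and I claim that it preserves ranks $\geq\lambda$. An object $x$ of rank $\lambda$ is a set which is unbounded in the trunk, so $c[x]$ is unbounded there too. For larger ranks use induction, noting that the wands lie in $N_0$ and that flat pairs do not raise infinite ranks. In particular, all the required sets exist. Another induction shows that $c$ is injective. Finally, a class is bounded iff it has no member of last rank, so (S3) holds.
\end{proof}

\begin{lem}\label{lem:rearrange}
There is a relation $\varepsilon$ on the whole universe, definable without parameters, such that $R=(M,\varepsilon)$ is definably isomorphic to the scaffold of Lemma \ref{lem:lift}, and the $\varepsilon$-extensions are exactly the bounded classes.
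\end{lem}
\begin{proof}
Put $x\in G$ iff there is a finite sequence $y_0,\ldots,y_n$, coded in $N$, such that $y_0\in c[M\setminus N]$, each $y_{i+1}=c(y_i)$, and $y_n=c(x)$. By adding or deleting a last term, we see that $G=(M\setminus N)\cup c[G]$. So we obtain a bijection $b:M\to N$ by setting $b(x)=c(x)$ for $x\in G$, and $b(x)=x$ otherwise.

For any class $X$, we have $b[X]\subseteq X\cup c[X]$ and $X\subseteq b[X]\cup c^{-1}[b[X]]$. By (S3), $X$ is bounded iff $b[X]$ is. Now pull back the membership relation of $N$ along $b$, and use (S2).
\end{proof}

\section{Synonymy}\label{s:synonymy}

Let $T$ be as in Theorem \ref{thm:fit}. We have defined $R$ within each model $M$ of $T$. It remains to define $M$ within $R$.

\subsection{Recording the height and the wands}

Define $\iota$ on the pure sets by letting the $\varepsilon$-members of $\iota(x)$ be the objects $\iota(y)$ for $y\in x$. The approximations to this recursion are coded in $R$ by flat pairs. By induction, $\iota$ maps each pure $V_\alpha$ isomorphically onto a level of $R$. Indeed, since $M$ and $R$ have the same extensions, the only possible obstacle at a successor or limit step is that $\iota[V_\alpha]$ might be the whole universe. Cantor's Theorem rules this out, as $V_\alpha$ is a set. So $\iota$ is total, and its range is either a level of $R$ or all of $R$.

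If $T$ proves $\PureFit$, then $\iota=b^{-1}$. In this case, let $P$ hold exactly of the $\iota$-images of the wands. Then $b$ is an isomorphism from $(M,\varepsilon,P)$ to the pure sets with $\in$ and $\Wand$.

In the general case, let $P$ hold exactly of the $\varepsilon$-members of $\pair{\iota(W),O}$. Here $O$ is the $R$-set of $\iota$-images of ordinals if $\iota$ is not onto, and is empty otherwise.

In both cases $(M,\varepsilon,P)$ satisfies the requirements on a $\ZF$-like theory, and determines the $\iota$-images of the ordinals and of the wands.

\subsection{Uniqueness}

Let $M_1$ and $M_2$ be models of $T$ with the same domain and the same $\varepsilon$ and $P$. I will show that $M_1=M_2$. Identify their ordinals and wands by means of $\iota$.

There is one point which needs care. We do not have Separation for formulas which mention both $M_1$ and $M_2$. However, any bounded relation definable in either model is coded by a set of their common rearrangement, $R$. So we can reason in $R$, using such sets as parameters.

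Let $(K_1,K_2)$ be either $(M_1,M_2)$ or $(M_1|\sigma,M_2|\sigma)$. Each structure $K_i^\alpha$ (see Definition \ref{def:code}) is coded by a set of $R$, together with its rank function. A \emph{match at $\alpha$} is an isomorphism $K_1^\alpha\to K_2^\alpha$, coded in $R$, which preserves ranks and respects each wand. By induction on rank, there is at most one match at $\alpha$. It restricts to a match at every smaller ordinal. Call a match $f$ \emph{safe} iff, for all wands $w,u$ and all $a,b$ in its domain,
\[
(w,a)\sim(u,b)\text{ in }K_1\quad\text{iff}\quad(w,f(a))\sim(u,f(b))\text{ in }K_2.
\]

\begin{lem}\label{lem:match}
Suppose that every match between $K_1$ and $K_2$ is safe. Then there is a match at every ordinal. The matches extend to a bijection $K_1\to K_2$ which preserves $\Bland$, $\Wand$, $\in$, and all taps of objects whose rank is not the last ordinal.
\end{lem}
\begin{proof}
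Let $f$ be a match at $\alpha$. Extend it to the objects of rank $\leq\alpha$, by sending a set $x$ to the set $f[x]$, and sending $w*a$ to $w*f(a)$ when $\rk a<\alpha$. The first clause is a bijection on sets, because both models have the same subsets of their stages as $R$ does. The second is a well-defined bijection on non-sets, because $f$ is safe. Both clauses agree with $f$ on its domain. If $\alpha+1$ exists, the extension is definable in $R$ from $f$ and the $K_i^{\alpha+1}$, so it is a match at $\alpha+1$. Similarly, if there are matches at all ordinals below a limit, their union is a match at that limit.

For fixed $\alpha$, the class of $\beta\leq\alpha$ at which there is a match is definable in $R$ from the $K_i^\alpha$. So induction in $R$ gives a match at $\alpha$. Take the union of all the matches, and extend it once more if there is a last ordinal. By induction on rank, each match respects the identification of pure sets given by $\iota$. So $\Wand$ is preserved.
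\end{proof}

\begin{lem}\label{lem:safe}
Every match between $M_1$ and $M_2$ is safe.
\end{lem}
\begin{proof}
Let $a$ and $b$ be in the domain of a match. Put $\sigma=\max(\rk a,\rk b)$, and let $g$ be the restriction of the match to $\sigma+1$. Then $g$ is also a match between $M_1|\sigma$ and $M_2|\sigma$.

In these stopped models, only objects of rank $<\sigma$ are tapped, and $g$ preserves all such taps. Every match between them either extends $g$ or is a restriction of $g$, and so is safe. By Lemma \ref{lem:match}, $g$ extends to an isomorphism $M_1|\sigma\to M_2|\sigma$. This preserves the formula $\chi$ which witnesses that $T$ is locally determined. So $(w,a)\sim(u,b)$ in $M_1$ iff $(w,g(a))\sim(u,g(b))$ in $M_2$.
\end{proof}

\begin{prop}\label{prop:unique}
$M_1=M_2$.
\end{prop}
\begin{proof}
Lemmas \ref{lem:match} and \ref{lem:safe} give a bijection $f:M_1\to M_2$. If there is no last ordinal, it is an isomorphism. If $\sigma$ is the last ordinal, it is an isomorphism $M_1|\sigma\to M_2|\sigma$, so it preserves $\sim$ everywhere, using $\chi$. Every non-set is a tap of something of rank $<\sigma$, so again $f$ is an isomorphism $M_1\to M_2$.

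Since $\varepsilon$ is defined without parameters, $f$ is an automorphism of $R$. Each level of $R$ is bounded in $M_1$, and so lies within the domain of a match. Hence the restriction of $f$ to that level is coded in $R$, and is the identity by $\varepsilon$-induction. By Extensionality, $f$ is the identity everywhere.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:fit} and the Main Theorem}]
Let $T^+$ extend $T$ with the definitions of $\varepsilon$ and $P$. By Proposition \ref{prop:unique} and Beth's Theorem, $T^+$ proves explicit definitions of $\Bland$, $\Wand$, $\in$ and $\Tap$ in terms of $\varepsilon$ and $P$. So $T^+$ is also a definitional extension of the set of its consequences in $\{\varepsilon,P\}$. That theory is $\ZF$-like. If $T$ proves $\PureFit$, it is the pure theory of $T$, up to a change of symbols. This proves Theorem \ref{thm:fit}. Propositions \ref{prop:purefit} and \ref{prop:fit} now yield the Main Theorem.
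\end{proof}

\subsection{Two complements}

Local determination was used only in proving uniqueness. Without it, we still have synonymy with an extension of $\LT$ which has a predicate for a proper class: simply let that predicate code the four primitives. But for coding in the pure sets alone, local determination is exactly what is needed.

\begin{prop}
Let $T\supseteq\Base$ prove $\theta\geq\rho+\omega$ and $\PureFit$. Then $T$ is locally determined iff every relation on pure sets which is definable in $T$ is provably definable within the pure sets, from $\in$ and $\Wand$.
\end{prop}
\begin{proof}
\emph{Left to right.} Pull the relation back along $b$, define it from $\varepsilon$ and $P$, and push the definition forward.

\emph{Right to left.} Let $\phi$ define $\{(w,c(a),u,c(a')):(w,a)\sim(u,a')\}$ within the pure sets. When $\rk a\leq\sigma$, the construction of $c(a)$ uses only pure sets, objects of rank $\leq\sigma$, and taps of objects of rank $<\sigma$. So $M|\sigma$ computes $c(a)$ correctly. Let $\chi(w,a,u,a')$ say that the pure sets satisfy $\phi(w,c(a),u,c(a'))$.
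\end{proof}

\noindent Second, the pure theory has the same explicit axioms as in Button's theorem, minus clause (b).

\begin{prop}\label{prop:axioms}
Let $T$ be a loosely constructive theory together with $\theta\geq\rho\cdot\omega$. Its pure theory is axiomatized by $\LT$, $\theta\geq\rho\cdot\omega$, and the sentences whose relativizations are the further axioms of $T$.
\end{prop}
\begin{proof}
These axioms belong to the pure theory. Conversely, let $H$ satisfy them. We need a model of $T$ whose pure sets are isomorphic to $H$. Working in $H$ with flat pairs, I build increasing sets $C_\alpha$ of tokens, together with partial equivalence relations $\sim_\alpha$ on $W\times C_\alpha$.

Start with $C_0=\emptyset$, and take unions at limits. To form $C_{\alpha+1}$, add a token $\pair{0,z}$ for each $z\subseteq C_\alpha$; it counts as a set, whose members are the elements of $z$. If $\alpha=\sigma+1$, also add a token $\pair{1,q}$ for each $\sim_\alpha$-class $q$ which is disjoint from $W\times C_\sigma$. It counts as $w*a$ for each $(w,a)$ which is, or later becomes, equivalent to the elements of $q$.

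If $\rho$ is infinite, then $C_\alpha\subseteq V_{\rho+\alpha}$ by induction. If $\rho$ is finite, then $C_\alpha$ has finite rank for finite $\alpha$, and $C_\alpha\subseteq V_\alpha$ otherwise. So each $C_\alpha$ is a set.

To define $\sim_{\sigma+1}$, continue the construction from $C_{\sigma+1}$ through all the ordinals, adding only tokens for sets and tapping only the elements of $C_\sigma$. Include one final step if there is a last ordinal. The same bounds apply, so the result is a model $K_\sigma$ of $\Base$. Its pure sets are a copy of $H$, and its wands are the copies of the elements of $W$. Let $\sim_{\sigma+1}$ be $\Dom\land\Equiv$, evaluated in $K_\sigma$ on $W\times C_{\sigma+1}$. This is a partial equivalence relation. It agrees with the earlier relations, by the absoluteness in Lemma \ref{lem:loose}, since $K_\sigma|\tau=K_\tau$ for $\tau<\sigma$.

Let $K$ be the union of the $C_\alpha$, with one final step if there is a last ordinal; objects of last rank are left untapped. Then $K$ satisfies $\Base$, its pure sets are a copy of $H$, and $K|\sigma=K_\sigma$ whenever $\sigma+1$ exists. By absoluteness again, $\Dom\land\Equiv$ defines $\sim$ in $K$. This gives the two axioms about taps.
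\end{proof}

\section{Sharpness}\label{s:sharp}

Suppose that a model $M$ is not wild. Then it defines a relation $\varepsilon$ and a predicate $P$ which satisfy a $\ZF$-like theory, and from which its own primitives are definable. In particular, $(M,\varepsilon)$ satisfies $\LT$ with Separation for all $M$-definable classes. I must exclude every such $\varepsilon$, and not just those which resemble the relation constructed in \S\ref{s:scaffolds}.

\subsection{Two easy cases}

\begin{proof}[\textbf{Proof of Sharpness (2)}]
Let $\emptyset$ be the only wand, so that $\rho=1$. Let $\theta=1+n$, and tap freely at all but the last rank. The number of objects of rank $<i$ is $s_i$, where $s_1=1$ and $s_{i+1}=2^{s_i}+s_i$. So the size of the universe is odd and greater than $1$. But a finite model of $\LT$ has a power of $2$ as its size.
\end{proof}

\begin{proof}[\textbf{Proof of Sharpness (3)}]
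The idea is the familiar one that recursion on classes can produce a truth predicate. Let $\theta=\omega$, and let the wands be the natural numbers. Tap only natural numbers, and let all taps of the same number be equal. No wand taps $0$, and $w$ taps $n+1$ iff $w$ is in the Turing jump of $\{u:u*n\text{ exists}\}$. This rule is loosely bound, since it mentions only pure sets and taps of $n$.

In the standard model $M$, every stage is finite, so Choice and Replacement hold. Moreover, $M$ defines an enumeration of its universe, and it defines the non-arithmetical set $\emptyset^{(\omega)}$.

Suppose that $M$ is not wild. If $(M,\varepsilon)$ had an infinite level $Y$, there would be a definable bijection $h:Y\to M$. The definable class $\{y\in Y:\lnot\,y\eps h(y)\}$ could then not be an $\varepsilon$-extension, contradicting Separation. So $(M,\varepsilon)\cong V_\omega$, and $P$ is finite. Hence $(M,\varepsilon,P)$ defines only arithmetical sets of its natural numbers. But $M$ defines the isomorphism between the two copies of $\omega$, so $(M,\varepsilon,P)$ defines $\emptyset^{(\omega)}$, a contradiction.
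\end{proof}

\subsection{A choiceless hierarchy}

It remains to prove Sharpness (1). Put $\gamma=\omega^2$ and write $\theta=\gamma+\delta$, so that $\delta$ is a limit ordinal below $\omega^3$. The plan is to hide a countable set of wands at rank $\gamma+3$. Tapping brings copies of them down to rank $1$. The hierarchy then has room to build more on top of those copies than $V_\theta$ can code.

Start with a countable transitive model $\MM$ of a large finite fragment of $\mathsf{ZFC}+\mathsf{GCH}$. (Such models provably exist.) I use the standard theory of symmetric extensions \cite[ch.~5]{Jech}.

In $\MM$, fix a countable forest $F$ whose nodes carry ordinal \emph{grades}. There are infinitely many roots, all of grade $\delta+\omega$. A node of grade $0$ is a leaf. Any other node $t$ has children $t^\frown n$, for $n<\omega$. If $t$ has grade $\eta+1$, its children all have grade $\eta$. If $t$ has limit grade, their grades increase strictly to that limit. For $E\subseteq F$, let $\bar E$ be $E$ together with the children of its members. I count each node as lying \emph{below} itself.

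Let $\Gamma$ be the group, under pointwise addition, of maps $g:F\to\mathbb Z/2$ such that
\[
g(t^\frown n)=g(t)\quad\text{for all but finitely many }n,\text{ whenever $t$ is not a leaf}.
\]
Each $g\in\Gamma$ is determined by its values on leaves.

Let $\kappa=\aleph_{\gamma+1}$, and let $Z=V_{\gamma+1}^{\MM}$, which has size $\kappa$. Let $I$ be the disjoint union of \emph{blocks} $I_{t,i}$ of size $\kappa$, one for each leaf $t$ and each $i\in\mathbb Z/2$. Force with the partial functions $I\times Z\to2$ of size $<\kappa$. This forcing is $\kappa$-closed and has size $\kappa$. So the generic extension $\MM[G]$ has the same cofinalities and the same $V_{\gamma+1}$ as $\MM$, and satisfies $\mathsf{GCH}$. Each index in $I$ yields a generic subset of $Z$. Let $a_{t,i}$ be the set of generic subsets indexed by $I_{t,i}$, and let $X$ be the set of all the $a_{t,i}$. Then $X$ has rank $\gamma+3$, and is countable in $\MM[G]$.

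The permitted permutations $\pi$ of $I$ are those which, for some $g_\pi\in\Gamma$, map each $I_{t,i}$ onto $I_{t,i+g_\pi(t)}$. A \emph{support} is a pair $(E,J)$ of finite sets, $E\subseteq F$ and $J\subseteq I$, such that $t\in E$ whenever $J$ meets a block $I_{t,i}$. Let $\Fix(E,J)$ be the group of those $\pi$ which fix $J$ pointwise and for which $g_\pi$ vanishes on $\bar E$. These groups generate a normal filter, since $\pi\Fix(E,J)\pi^{-1}=\Fix(E,\pi J)$. Let $\UU$ be the resulting symmetric model, which contains $X$. From now on, ``name'' means \emph{hereditarily symmetric name}, and each $V_\alpha$ is computed in $\UU$.

Within $\UU$, let $M$ be the model of height $\theta$ whose wands are (the pure copies of) the members of $X$, tapping freely. Explicitly, its stages are given by
\[
S_{\alpha+1}=(\{0\}\times\pow(S_\alpha))\cup(\{1\}\times X\times S_\alpha),
\]
with $S_0=\emptyset$ and unions at limits, and $M=S_\theta$. This is a model of a loosely constructive theory, with $\rho=\gamma+3$. It is \emph{full}: any subset in $\UU$ of a set of $M$ is a set of $M$.

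\subsection{The hierarchy is too large for $V_\theta$}

\begin{lem}\label{lem:support}
Each element of $V_{\gamma+1+\xi}$ has a name with a support $(E,J)$ in which every node of $E$ has grade $\leq\xi$.
\end{lem}
\begin{proof}
Use induction on $\xi$. For $\xi=0$, check names will do, and limits are immediate. So let $x\subseteq V_{\gamma+1+\xi}$ have a name $\dot x$ with support $(E,J)$. Take a set $\mathcal N$ of names with supports of grade $\leq\xi$, which is closed under our permutations and contains a name for each element of $V_{\gamma+1+\xi}$. Then $x$ is the value of
\[
\dot x'=\{(\dot y,q):\dot y\in\mathcal N\text{ and }q\Vdash\dot y\in\dot x\}.
\]
Let $E'$ consist of the nodes of $E$ of grade $\leq\xi+1$, together with those children of the other nodes of $E$ which have grade $\leq\xi$. A node of grade $>\xi+1$ has only finitely many such children, so $(E',J)$ is a support. Every node of $\bar E$ of grade $\leq\xi$ lies in $\bar E'$.

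I claim that $(E',J)$ supports $\dot x'$. Let $\pi\in\Fix(E',J)$, and suppose that $q\Vdash\dot y\in\dot x$, where $\dot y\in\mathcal N$ has a support $(E_1,J_1)$ of grade $\leq\xi$. It suffices to show that $\pi q\Vdash\pi\dot y\in\dot x$.

Let $q_0$ be the restriction of $q$ to the indices in $J\cup J_1$. Given any extension of $q_0$, we can make $q$ compatible with it by a permutation which preserves every block and fixes $J\cup J_1$. Such a permutation fixes both names. So $q_0\Vdash\dot y\in\dot x$.

Let $g$ agree with $g_\pi$ on the nodes below members of $E_1$, and be $0$ elsewhere. As $E_1$ is finite, $g\in\Gamma$. It agrees with $g_\pi$ on $\bar E_1$. It also vanishes on $\bar E$, since any node of $\bar E$ below a member of $E_1$ has grade $\leq\xi$, and so lies in $\bar E'$. In particular, $g$ and $g_\pi$ agree on each leaf whose blocks meet $J\cup J_1$. So there is a permutation $\pi'$, with $g_{\pi'}=g$, which agrees with $\pi$ on $J\cup J_1$. Now $\pi'\dot x=\dot x$, $\pi'\dot y=\pi\dot y$ and $\pi'q_0=\pi q_0$. Hence $\pi q_0\Vdash\pi\dot y\in\dot x$, as required.
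\end{proof}

\begin{lem}\label{lem:large}
In $\UU$, there is no injection of $M$ into $V_{\theta+4}$.
\end{lem}
\begin{proof}
I define a pair of sets $s_{t,0},s_{t,1}$ for each node $t$, by iterating Russell's pairs of socks. For a leaf, let $s_{t,i}=a_{t,i}$. Otherwise, let $s_{t,i}$ be the set of all sequences
\[
(s_{t^\frown n,\,h(n)})_{n<\omega},\qquad\text{where $h:\omega\to\mathbb Z/2$ is eventually equal to $i$}.
\]
By induction on grade, it is forced that $s_{t,0}\neq s_{t,1}$, and the canonical names satisfy $\pi\dot s_{t,i}=\dot s_{t,i+g_\pi(t)}$. These names, and the names of the sequences, are supported by $(\{t\},\emptyset)$. So $A=\{s_{r,i}:r\text{ is a root},\ i\in\mathbb Z/2\}$ is in $\UU$.

Within $\UU$, copy the socks into $M$ by recursion: replace each $w\in X$ with $w*\emptyset$, and replace any other set with the set of copies of its members. Copying is injective. If $t$ has grade $\eta$, the copy of $s_{t,i}$ has rank at most $\omega+4\cdot\eta+1$. For roots, this bound is $\omega+\delta+\omega+1$. Writing $\delta=\omega^2\cdot n+\beta$ with $\beta<\omega^2$, it is below $\omega^2\cdot(n+1)\leq\theta$. So $A$ injects into $M$.

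If the Lemma failed, $\UU$ would therefore contain a function $f$ from a subset of $V_{\theta+4}$ onto $A$. Let $\dot f$ have support $(E,J)$, and take a root $r\notin E$. By Lemma \ref{lem:support}, there are a condition $q$ and a name $\dot y$, with a support $(E_1,J_1)$ of grade $\leq\delta+4$, such that $q$ forces that $\dot f$ is a function and $\dot f(\dot y)=\dot s_{r,0}$. Note that $r\notin E_1$.

Choose $n$ so that no node of $E\cup E_1$ is below $r^\frown n'$ for any $n'\geq n$. Let $g$ be $1$ on $r$ and below each such $r^\frown n'$, and $0$ elsewhere. Then $g\in\Gamma$, and $g$ vanishes on $\bar E\cup\bar E_1$. Take $\pi$ with $g_\pi=g$ which fixes $J\cup J_1$, and moves all other indices mentioned in $q$ to indices not mentioned in $q$. Then $\pi q$ is compatible with $q$, and forces $\dot f(\dot y)=\dot s_{r,1}$. This is a contradiction.
\end{proof}

\subsection{The hierarchy is too small for anything much taller}

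We cannot assume that a definable model of $\LT$ is full, or even well-founded: weak set theories admit unexpected interpretations \cite{FreireHamkins,GM}. I will bound its height directly, using a diagonal argument in the style of K\"onig.

\begin{lem}\label{lem:small}
Let $\varepsilon$ be $M$-definable, and let $(M,\varepsilon)$ satisfy $\LT$ with Separation for all $M$-definable classes. Then, in $\UU$, it is isomorphic to a transitive subset of $V_{\theta+4}$.
\end{lem}
\begin{proof}
In $\MM[G]$, the set $X$ is countable and $\mathsf{GCH}$ holds, so $|S_\alpha|\leq\aleph_\alpha$ there for all $\alpha<\theta$. On the other hand, when $\gamma\leq\alpha<\theta$, the stage $S_\alpha$ includes a copy of $V_\alpha^{\MM}$, which has size $\aleph_\alpha$ in $\UU$. So the order types of well-orderings in $M$ are exactly the ordinals below $\aleph_\theta$. Represent these ordinals in $M$ by Scott's trick. By fullness, every bounded subset of $\aleph_\theta$ in $\UU$ is then $M$-definable with parameters, and $M$ defines the map $\alpha\mapsto\aleph_\alpha$ for $\alpha<\theta$.

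Identify each $\varepsilon$-level $Y$ with its extension. Let $\mu(Y)$ be the least ordinal which is not the length of a prewellordering, in $M$, of a set included in $Y$. Then $\mu(Y)$ is a cardinal, at most $\aleph_\theta$. It is infinite when $Y$ is, and it is weakly increasing in $Y$.

Suppose that $Y$ is infinite, and that there is a level $Y'$ four steps above $Y$. I claim that $\mu(Y')>\mu(Y)$. For $z\in Y'$, consider those $\varepsilon$-members of $z$ which are, in the sense of $\varepsilon$, relations on $Y$, and which prewellorder a set of $M$. Let $\Psi(z)$ be the class of their lengths. This is uniformly $M$-definable. By Separation for $\varepsilon$, used once for the relations and once for $z$, every $M$-definable subclass of $\mu(Y)$ is $\Psi(z)$ for some $z\in Y'$.

Suppose that $\mu(Y)=\aleph_\theta$. For $\alpha<\theta$, let $\zeta_\alpha$ be the least ordinal in $[\aleph_{\alpha+1},\aleph_{\alpha+2})$ which is not $\min(\Psi(z)\setminus\aleph_{\alpha+1})$ for any $z\in Y'\cap S_\alpha$. It exists by the bound on $|S_\alpha|$. The class $C=\{\zeta_\alpha:\alpha<\theta\}$ is $M$-definable, so $C=\Psi(z)$ for some $z$ in some $Y'\cap S_\alpha$. But $\min(C\setminus\aleph_{\alpha+1})=\zeta_\alpha$, a contradiction.

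So $\mu(Y)<\aleph_\theta$, and $\Psi$ maps $Y'$ onto the power set of $\mu(Y)$ in $\UU$. Hence $Y'$ maps onto $\mu(Y)^+$ in $\UU$. That cardinal is regular, and $Y'$ is the union of the countably many sets $Y'\cap S_\alpha$. So one of these sets maps onto $\mu(Y)^+$, which proves the claim.

Consequently, each of the values $\aleph_\xi$, for $\xi\leq\theta$, is taken by at most four levels. The finite levels come first, in order type at most $\omega$. So the levels are well-ordered, in type at most $\omega+4\cdot(\theta+1)=\theta+4$. Now take the Mostowski collapse.
\end{proof}

\begin{proof}[\textbf{Proof of Sharpness (1)}]
If $M$ were not wild, Lemma \ref{lem:small} would give an injection of $M$ into $V_{\theta+4}$ in $\UU$. This contradicts Lemma \ref{lem:large}.
\end{proof}

\section{Church's theory over Zermelo set theory}\label{s:church}

Button presents Church's set theory with a universal set as a wand/set theory \cite[\S11.4]{WST}. Its wands are the natural numbers: $0$ forms complements, and each $n>0$ forms Church's $n$-cardinals. So $\rho=\omega$, and \textsf{WeakHeight} forces $\theta\geq\omega^2$. This excludes $V_{\omega+\omega}$, the natural model of Zermelo set theory, as the universe of pure sets.

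We can now remove that restriction. Let $\mathsf{Zr}$, Zermelo set theory with ranks, be $\LT$ together with Infinity and the claim that there is no last level \cite{BT}.

\begin{cor}
Button's wand/set axiomatization of Church's theory, with clause \textup{(c)} of \textsf{WeakHeight} deleted, is synonymous with $\mathsf{Zr}$.
\end{cor}
\begin{proof}
The theory proves $\theta\geq\rho+\omega$. A wand $n>0$ taps $a$ only if $\bigcup^{n-1}a$ is non-empty, and hence only if $n\leq\rk a$. So every finite stage is finite, and injects into $V_\omega$. By Lemma \ref{lem:growth} and induction, $S_\alpha\preceq V_{k\cdot(\alpha+1)}$ for all $\alpha\geq\omega$. Thus $\PureFit$ holds, and Theorem \ref{thm:fit} makes the theory synonymous with its pure theory.

The proof of Proposition \ref{prop:axioms} used $\theta\geq\rho\cdot\omega$ only to bound the sets of tokens. Here, only finitely many wands act at each finite stage. So $C_\alpha$ has finite rank for finite $\alpha$, and $C_\alpha\subseteq V_\alpha$ otherwise, and that proof goes through. The pure theory is therefore $\mathsf{Zr}$, together with the definition of $\Wand$ as ``is a natural number''.
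\end{proof}

\end{document}
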